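# The stochastic reflection problem on a general convex set with stationary Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the reflection problem $dX+(AX+N_\Gamma(X))\,dt\ni\sigma\,d\Xi$ in a Hilbert space is solved path by path. Here $\Gamma$ is any closed convex set, some dilate of which has positive Gaussian measure. The noise $\Xi$ is Gaussian with stationary increments, and may be cylindrical, degenerate or fractional in time. We find a critical intensity $\sigma_c\in(0,\infty]$. For $\sigma<\sigma_c$, outside one null set, there is a unique solution for all admissible initial points and all forcing terms, and it has a Skorokhod representation in a Gelfand triple. For $\sigma>\sigma_c$ there is no solution of finite energy. At $\sigma_c$ existence can fail, even if $\Gamma$ has positive measure. The main tool is a transport inequality for stationary Gaussian processes.

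*AMS subject classifications.* 60H15, 60G15, 49J40.

*Key words.* Stochastic reflection problems, path-by-path uniqueness, fractional noise, Gelfand triples, transport inequalities.

## 1. Introduction

Reflected Ornstein–Uhlenbeck (OU) processes on convex subsets of a Hilbert space $H$ were studied by Röckner, Zhu and Zhu [16] through Dirichlet forms and BV functions. In this paper, we develop a pathwise theory, which needs neither reversibility nor the Markov property. We consider the inclusion
$$
dX_t+\big(AX_t+N_\Gamma(X_t)\big)\,dt\ni f_t\,dt+\sigma\,d\Xi_t,\qquad X_0=x. \tag{1.1}
$$
The operator $A$ is positive and self-adjoint, $N_\Gamma$ is the normal cone of a closed convex set $\Gamma$, and $\Xi$ is a Gaussian noise with stationary increments.

For the heat equation with white noise and a pointwise obstacle, (1.1) was solved by Nualart and Pardoux [13]; see also [18]. For smooth uniformly convex $\Gamma$ and a cylindrical Wiener process, the Kolmogorov operator was analyzed in [2], and strong solutions from almost every point were obtained in [16]. Further results for Wiener noise are in [3] and, for a ball, in [8, 10]. Ambrosio, Savaré and Zambotti [1] construct the law of the reversible process for every log-concave measure, but not as a function of the noise.

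The closest pathwise results are those of Răşcanu [15] and Barbu and Răşcanu [4]. For reflection, [15] requires an input that is continuous in a Banach space in which $\Gamma$ has an interior point. For a general convex set there is no such space, even for the OU process (Example 6.2).

We assume only that some dilate of $\Gamma$ has positive measure under $\mu=N(0,\frac12A^{-1})$. Our main result, Theorem 5.2, gives a threshold $\sigma_c>0$. Below it, for almost every noise path, (1.1) has exactly one solution, simultaneously for all admissible $x$ and all $f$. Uniqueness holds among all paths of finite energy, adapted or not. The solution is the limit of the penalized equations, and hence is a strong solution. Above $\sigma_c$, no path of finite energy satisfies the constraint. We also allow a non-gradient drift and a multiplicative Hilbert–Schmidt noise.

After subtracting the solution $Z$ of the linear equation, (1.1) becomes a variational inequality with the moving constraint $\Gamma-\sigma Z_t$. We use the weak formulation of Lions and Stampacchia [11] and Brezis [7], and the classical principle that weak solutions are unique if constrained paths can be regularized in time. For irregular constraints uniqueness can fail [12], so the work lies in the regularization. It rests on Theorem 3.2, which moves a stationary Gaussian process into a convex set at all times, with a cost bounded by the entropy of the constraint at one time.

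The hypotheses are stated in Section 2. Section 3 contains the transport inequality and Section 4 the regularization. We solve (1.1) in Section 5. Section 6 gives examples and shows that existence can fail at $\sigma_c$.

We make no positive claim at $\sigma=\sigma_c$, or for sets all of whose dilates are $\mu$-null, such as the cone $K_0$ of [16, 18].

## 2. The convex set and the noise

Throughout, $H$ is a separable real Hilbert space with norm $|\cdot|$, and $T>0$ is fixed.

**Hypothesis 2.1.** $A$ is self-adjoint and has an orthonormal basis of eigenvectors $e_j$, with eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$ and $\sum_j\alpha_j^{-1}<\infty$.

We use the Gelfand triple $V=D(A^{1/2})\subset H\subset V^*$, with norms $\|v\|=|A^{1/2}v|$ and $\|l\|_*=|A^{-1/2}l|$. The closed unit ball $B_V$ of $V$ is compact in $H$. Let $\Pi_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. For a compact interval $J$, set
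$$
\mathcal W(J)=\{y\in L^2(J;V):y'\in L^2(J;V^*)\},\qquad \mathcal W=\mathcal W([0,T]).
$$
Such paths are continuous in $H$, and $\frac{d}{dt}|y|^2=2\langle y',y\rangle$.

We need the following facts on a centered Gaussian vector $Y$ in a separable Hilbert space (see [5]).

* **(G1)** A Borel set which is a linear subspace, or is invariant under Cameron–Martin translations, has probability $0$ or $1$.
* **(G2)** An a.s. finite Borel seminorm of $Y$ has Gaussian tails (Fernique). The probability of a closed symmetric convex set decreases when the covariance increases (Anderson).
* **(G3)** Let $\Theta$ be Borel with values in $[0,\infty]$, and $L$-Lipschitz along the Cameron–Martin space. If $\mathbb P(\Theta(Y)\le M)\ge\frac12$, then $\mathbb P(\Theta(Y)>M+Lr)\le e^{-r^2/2}$ (Borell).

The Cameron–Martin space of $\mu=N(0,\frac12A^{-1})$ is $V$. For symmetric Borel sets $E$,
$$
\mu(E+h)\ge e^{-\|h\|^2}\mu(E),\qquad h\in V. \tag{2.1}
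$$

**Hypothesis 2.2.** $\Gamma\subset H$ is closed and convex, and $\mu(\lambda\Gamma)>0$ for some $\lambda>0$.

**Lemma 2.3.** *There is $x_0\in D(A)$ such that $D=(\Gamma-x_0)\cap(x_0-\Gamma)$ and its gauge $q$ have the following properties.*

(i) *$q\le C\|\cdot\|$ on $V$.*

(ii) *If $Y$ is centered Gaussian with covariance at most $a^2A^{-1}$, then $\mathbb P(q(Y)>ar)\le Ce^{-r^2/C}$.*

(iii) *For $\varepsilon>0$ and $R\ge1$, the ball $RB_V$ is covered by at most $\exp(C_\varepsilon R^2)$ translates of $\varepsilon D$ with centers in $V$.*

*Proof.* By scaling, assume $\mu(\Gamma)>0$. Let $\mu^n$ be the marginal of $\mu$ on $H_n^\perp$. By martingale convergence, for some $n$ the points $a\in H_n$ with $\mu^n(\Gamma-a)>\frac12$ form a set of positive Lebesgue measure. For such $a$, the set $D_a=\{y\in H_n^\perp:a\pm y\in\Gamma\}$ has positive $\mu^n$-measure. In particular $a\in\Gamma$.

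The boundary of the convex set $\Gamma\cap H_n$ is Lebesgue null, so one such point $x_0$ is interior to it. Then $2D\supset O+D_{x_0}$ for a ball $O\subset H_n$, and $\mu(2D)>0$. By (G1), $q<\infty$ $\mu$-a.e., and (G2) gives (ii).

Choose $M$ with $\mu(MD)\ge\frac34$. By (2.1), $MD+h$ meets $MD$ if $\|h\|\le1$. This gives (i).

For (iii) we use the standard proof of the dual Sudakov inequality [9, Section 3.3]. If $h_i\in RB_V$ and $q(h_i-h_j)>\varepsilon$ for $i\ne j$, the sets $MD+2Mh_i/\varepsilon$ are disjoint. Each has measure at least $\frac34\exp(-4M^2R^2/\varepsilon^2)$. A maximal such family gives the cover. ∎

Translation by $x_0$ only changes $f$ to $f-Ax_0$. In Sections 2–5 we therefore assume $x_0=0$. We shall often use
$$
\lambda\Gamma+\varepsilon D\subset(\lambda+\varepsilon)\Gamma,\qquad\lambda,\varepsilon>0. \tag{2.2}
$$

The noise is specified through a stationary solution of $dZ+AZ\,dt=d\Xi$.

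**Hypothesis 2.4.** $(Z_t)_{t\in\mathbb R}$ is a centered stationary Gaussian process in $H$. For some $c>0$ and $\kappa\in(0,\frac12]$, and all $l\in H$, $t\in\mathbb R$,
$$
\mathbb E\langle l,Z_0\rangle^2\le c\|l\|_*^2,\qquad \mathbb E\langle l,Z_t-Z_0\rangle^2\le c|t|^{2\kappa}|A^{\kappa-1/2}l|^2 .
$$

We take measurable versions of all processes, and set
$$
\langle l,\Xi_t\rangle=\langle l,Z_t-Z_0\rangle+\int_0^t\langle Al,Z_s\rangle\,ds,\qquad l\in D(A).
$$
The *critical intensity* is
$$
\sigma_c=\sup\{\sigma\ge0:\ \mathbb P(\sigma Z_0\in\Gamma+V)>0\}.
$$
It is positive by Lemma 2.3(ii). The Borel set $\Gamma+V$ is convex, contains $0$, and is invariant under the Cameron–Martin space of $Z_0$. So the probability equals $1$ for $\sigma<\sigma_c$.

For $0<\sigma<\sigma_c$, the set of admissible initial points is
$$
\Gamma_\sigma=\text{the closure in $H$ of }\ \Gamma\cap(\sigma Z_0+V).
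$$
It is a.s. nonrandom, by (G1) applied to $(\Gamma\cap B)+V$ for countably many closed balls $B$.

**Lemma 2.5.** *If $0<\sigma<\sigma_c$, there are $\theta\in(0,1)$ and $h\in V$ with $\mathbb P(\sigma Z_0+h\in\theta\Gamma)>0$.*

*Proof.* Let $\sigma/\sigma_c<\theta'<\theta<1$. Almost surely $\sigma Z_0+v\in\theta'\Gamma$ for some $v\in V$. By Lemma 2.3(i) and (2.2), $\sigma Z_0+h\in\theta\Gamma$ for all $h$ near $v$ in $V$. Thus $h$ can be taken from a fixed countable dense set. ∎

**Remark 2.6.** Call the noise *nondegenerate* if also $\mathbb E\langle l,Z_0\rangle^2\ge c^{-1}\|l\|_*^2$. The last proof and the Cameron–Martin theorem then give
$$
\sigma_c=\sup\{\sigma:\mathbb P(\sigma Z_0\in\Gamma)>0\},
$$
and show that $\Gamma_\sigma$ is the support of the law of $\sigma Z_0$ restricted to $\Gamma$. This support is the state space used in [16]. Moreover, Hypothesis 2.2 holds whenever $\mathbb P(\sigma Z_0\in\Gamma)>0$ for some $\sigma>0$: apply the proof of Lemma 2.3 to the law of $\sigma Z_0$, and use (G2).

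## 3. Transport of stationary Gaussian processes into convex sets

Let $\mathcal G$ be the Gaussian Hilbert space spanned by the variables $\langle l,Z_t\rangle$. The time shifts $U_t$ form a strongly continuous orthogonal group on $L^2(\sigma(Z))$. Denote its generator by $\partial$.

Let $\mathcal G_0\subset\mathcal G$ be the spectral subspace $\{|\partial|\le1\}$. For $m\ge1$, let $\mathcal G_m$ be the subspace $\{2^{m-1}<|\partial|\le2^m\}$. Projection gives $Z=\sum_{m\ge0}Z^m$, with independent stationary terms. The covariances $Q_m$ of $Z^m_0$ satisfy
$$
\sum_mQ_m\le cA^{-1},\qquad Q_m\le C4^{-\kappa m}A^{2\kappa-1}. \tag{3.1}
$$
For $m\ge1$ the second bound follows from Hypothesis 2.4, since $U_{2^{-m}}-I$ is bounded below on $\mathcal G_m$ by $2\sin\frac14$. For $m=0$ it follows from the first.

Consider a process $S=\sum_mP_mZ^m$, where the $P_m$ are spectral projections of $A$. We say that $S$ is *of type $b$* if
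$$
\sum_mP_mQ_mP_m\le b^2A^{-1},\qquad\sum_m4^mP_mQ_mP_m\le b^2A. \tag{3.2}
$$
Set
$$
S^k=\sum_m1_{\{A\ge2^{m-k}\}}Z^m,\qquad k\ge0 .
$$
Thus the $j$th mode of $S^k$ has no time frequencies above $2^k\alpha_j$.

**Lemma 3.1.** *The covariances of $Z_0-S^k_0$ and $S_0^{k+1}-S_0^k$ are at most $C4^{-\kappa k}A^{-1}$. The processes $S^k$ and $S^{k+1}-S^k$ are of type $C2^k$.*

*Proof.* By (3.1), both covariances are at most
$$
C\sum_m4^{-\kappa m}A^{2\kappa-1}1_{\{2^m>2^kA\}}\le C4^{-\kappa k}A^{-1}.
$$
Hence the covariance of $S_0^k$ is at most $CA^{-1}$. For both processes, the second sum in (3.2) is at most $c\sum_m4^mA^{-1}1_{\{2^m\le2^{k+1}A\}}\le C4^kA$. ∎

A *correction* is a stationary process $y_t=U_ty_0$ with
$$
[y]^2:=\mathbb E\|y_0\|^2+\mathbb E\|\partial y_0\|_*^2<\infty .
$$
Corrections form a Hilbert space. Each has a version with paths in $\mathcal W(J)$ for all $J$, and $\mathbb E\|y\|^2_{\mathcal W(J)}=|J|\,[y]^2$.

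We recall Talagrand's inequality in triangular form [17, 6]. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $\nu\ll\gamma$ be a probability measure. There is a map $\mathsf T$ carrying $\gamma$ to $\nu$, whose $i$th component depends only on $g_1,\dots,g_i$, such that
$$
\int|\mathsf T(g)-g|^2\,\gamma(dg)\le2\operatorname{Ent}(\nu|\gamma). \tag{3.3}
$$

**Theorem 3.2.** *Let $S$ be of type $b$. Let $E\subset H$ be closed and convex with $p=\mathbb P(S_0\in E)>0$, and let $0<\rho<1$. There is a correction $y$, with values in the closed span of the ranges of the $P_m$, such that for every $t$*
$$
\rho S_t+y_t\in E\quad\text{a.s.},\qquad [y]^2\le\frac{4b^2}{(1-\rho)^2}\log\frac1p .
$$

*Proof.* Choose an orthonormal basis $(g_{m,i})_i$ of each $\mathcal G_m$, and expand $P_mZ^m_0=\sum_ig_{m,i}s_{m,i}$ with $s_{m,i}\in P_mH$. For $\xi=(\xi_{m,i})\in\ell^2$, write $\xi_m=(\xi_{m,i})_i$ and $R\xi=\sum_{m,i}\xi_{m,i}s_{m,i}$. By (3.2) and the Cauchy–Schwarz inequality,
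$$
\|R\xi\|^2\le b^2\sum_m|\xi_m|^2,\qquad\|R\xi\|_*^2\le b^2\sum_m4^{-m}|\xi_m|^2. \tag{3.4}
$$

*Step 1.* We find a random $\xi$ such that
$$
S_0+R\xi\in E,\qquad\mathbb E|\xi|^2\le2\log\frac1p,\qquad \xi_m\text{ is }\sigma(\mathcal G_0,\dots,\mathcal G_m)\text{-measurable}. \tag{3.5}
$$
Let $S_{(n)}=\sum_{m,i\le n}g_{m,i}s_{m,i}$. Since $S_{(n)}\to S_0$ in $L^2$, there are $\delta_n\to0$ such that the events $\{\operatorname{dist}(S_{(n)},E)\le\delta_n\}$ have probabilities $p_n$ with $\liminf p_n\ge p$.

Order the variables $g_{m,i}$, $m,i\le n$, lexicographically, and apply (3.3) to their law conditioned on this event. The displacement $\xi^{(n)}$ has the measurability required in (3.5). Also $\mathbb E|\xi^{(n)}|^2\le2\log(1/p_n)$ and $\mathbb E\operatorname{dist}(S_0+R\xi^{(n)},E)\to0$. The last expression is a continuous convex function of $\xi^{(n)}\in L^2(\Omega;\ell^2)$. Hence any weak limit point satisfies (3.5).

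*Step 2.* Let $g'$ be an independent copy of $g$, and let
$$
T_\rho\Phi(g)=\mathbb E'\,\Phi\big(\rho g+\sqrt{1-\rho^2}\,g'\big)
$$
be the Mehler operator. Put $y_0=RT_\rho\xi$. By convexity,
$$
\rho S_0+y_0=T_\rho(S_0+R\xi)\in E .
$$
Consider the $n$th Wiener chaos over $\mathcal G_0\oplus\dots\oplus\mathcal G_m$. There $T_\rho$ is multiplication by $\rho^n$. Also $U_t$ acts as an $n$-fold tensor power, so $\partial$ has norm at most $n2^m$. Since $n\rho^n\le(1-\rho)^{-1}$,
$$
\mathbb E|\partial T_\rho\xi_m|^2\le4^m(1-\rho)^{-2}\,\mathbb E|\xi_m|^2 .
$$
The bound on $[y]$ follows from (3.4) and (3.5). Stationarity gives the constraint at every $t$. ∎

**Lemma 3.3.** (i) *For each $\varepsilon>0$ and all large $k$, there is a correction $y$ with $Z_t-S_t^k+y_t\in\varepsilon D$ a.s. for every $t$.*

(ii) *Suppose $h\in V$, $0<\theta<\theta'$ and $\mathbb P(Z_0+h\in\theta\Gamma)>0$. Then there is a correction $y$ with $Z_t+y_t\in\theta'\Gamma$ a.s. for every $t$.*

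*Proof.* (i) By Lemmas 3.1 and 2.3(ii),
$$
\mathbb P\big(S_0^{j+1}-S_0^j\notin2^{-\kappa j/2}D\big)\le C\exp(-2^{\kappa j}/C).
$$
For large $j$, Theorem 3.2 with $\rho=\frac12$ gives corrections $y^j$ with
$$
S^{j+1}-S^j+y^j\in2^{1-\kappa j/2}D,\qquad[y^j]^2\le C4^j\exp(-2^{\kappa j}/C).
$$
Sum over $j\ge k$ and use that $D$ is closed.

(ii) By Lemmas 3.1 and 2.3(ii), $q(Z_0-S_0^k)\to0$ in probability. So $\mathbb P(S_0^k+h\in(\theta+\varepsilon)\Gamma)>0$ for large $k$. Theorem 3.2 gives a correction $y$ with $S^k+(y+h)/\rho\in\rho^{-1}(\theta+\varepsilon)\Gamma$. Add the correction from (i), and take $\varepsilon$ and $1-\rho$ small. ∎

**Remark 3.4.** Apply (ii) to the unit ball of $H$, with $h=0$ and $\theta'\to0$. The resulting paths $-y$ converge uniformly to a continuous version of $Z$. We use this version from now on.

## 4. Regularization of constrained paths

Fix $0<\sigma<\sigma_c$. In this section we write $Z$ for $\sigma Z$. For an interval $J$ of length $2\tau$, put
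$$
\|y\|_J^2=\frac1\tau\int_J\big(\|y_t\|^2+\|y_t'\|_*^2+\tau^{-2}\|y_t\|_*^2\big)\,dt .
$$
The fundamental theorem of calculus and $|y|^2\le\|y\|\,\|y\|_*$ give
$$
\sup_{t\in J}\|y_t\|_*\le C\tau\|y\|_J,\qquad\sup_{t\in J}|y_t|\le C\sqrt\tau\,\|y\|_J. \tag{4.1}
$$

The next lemma says that a shift which is admissible at one time can be kept nearly admissible for a short while. The estimate holds for all shifts simultaneously.

**Lemma 4.1.** *Fix $\varepsilon>0$ and $k$, and let $S=S^k$. There are $C,\tau_0>0$ with the following property. For each $J$ of length $2\tau\le2\tau_0$ there is a measurable process $(G_{J,s})_{s\in J}$ with $\mathbb EG_{J,s}^4\le C$ such that, for each $s\in J$, almost surely: whenever $h\in V$ and $S_s+h\in(1+\varepsilon)\Gamma$, there is $y\in\mathcal W(J)$ with*
$$
S_t+h+y_t\in(1+5\varepsilon)\Gamma\ \text{ for a.e. }t\in J,\qquad\|y\|_J\le C(\|h\|+G_{J,s}). \tag{4.2}
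$$

*Proof.* Constants may depend on $\varepsilon$ and $k$, but not on $J$ or $s$. Let $S$ be of type $b$, and choose $n$ with $2^n\le\tau_0/\tau<2^{n+1}$. Split $S=S^-+S^+$ into the terms with $m\le n$ and those with $m>n$. These two processes are independent and of type $b$.

An element of the Cameron–Martin unit ball of $S^\pm$ has the form $\eta_t=\mathbb E[gS_t^\pm]$, with $g\in\mathcal G$ and $\mathbb Eg^2\le1$. By (3.2),
$$
\|\eta_t\|\le b,\qquad\|\eta_t'\|_*\le b. \tag{4.3}
$$
By weak compactness, the infima below are attained when finite and are lower semicontinuous in their data. This gives the required measurability.

*Step 1: the slow part.* Let
$$
G^-=\inf\{\|y\|_J:\ S_t^--S_s^-+y_t\in\varepsilon D\text{ for a.e. }t\in J\}.
$$
The covariance of $\partial S_t^-$ is at most $4^nb^2A^{-1}$. Therefore
$$
\mathbb E\int_Jq(\partial S_t^-)\,dt\le C2^n\tau\le C\tau_0 .
$$
Fix $\tau_0$ so that this is at most $\varepsilon/2$. Then $G^-=0$ with probability at least $\frac12$. By (4.3), $\|\eta-\eta_s\|_J\le C$. Hence (G3), applied to $S^--S^-_s$ in $L^2(J;H)$, gives $\mathbb E(G^-)^4\le C$.

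*Step 2: the fast part, for one shift.* For $x\in H$, let
$$
p(x)=\mathbb P\big(x+S_0^+\in(1+2\varepsilon)\Gamma\big),
$$
$$
\Theta(x)=\inf\{\|y\|_J:\ x+S_t^++y_t\in(1+3\varepsilon)\Gamma\text{ for a.e. }t\in J\}.
$$
Choose $\rho<1$, independent of $\tau$, such that $\mathbb P(2(1-\rho)S_0^+\in\varepsilon D)\ge\frac12$.

Suppose $p(x)>0$. We apply Theorem 3.2 twice. It moves $\rho S^+$ into $(1+2\varepsilon)\Gamma-x$. With parameter $\frac12$ and after scaling, it also moves $(1-\rho)S^+$ into $\varepsilon D$.

Both corrections involve only modes with $\alpha_j\ge2^{n+1-k}>2^{-k}\tau_0/\tau$. On these modes $\tau^{-1}\|\cdot\|_*\le C\|\cdot\|$. Adding the corrections gives
$$
\mathbb E\,\Theta(x)^2\le C\log\big(2/p(x)\big).
$$
The same comparison of norms and (4.3) show that $\Theta(x)$ is $C$-Lipschitz along the Cameron–Martin space of $S^+$. It follows that, for all $x\in H$ and $r\ge1$,
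$$
\mathbb P\big(x+S_s^+\in(1+2\varepsilon)\Gamma,\ \Theta(x)>Cr\big)\le e^{-r^2}. \tag{4.4}
$$
Indeed, this is trivial if $p(x)\le e^{-r^2}$. Otherwise a median of $\Theta(x)$ is at most $Cr$, and (G3) applies.

*Step 3: all shifts.* For each integer $R\ge1$, let $\mathcal N_R$ be the set of centers from Lemma 2.3(iii). By independence, (4.4) holds with $x=S_s^-+h'$ for each $h'\in\mathcal N_R$. Take $r^2=(C_\varepsilon+1)R^2$ and a union bound. Outside an event of probability $e^{-R^2}$,
$$
\Theta(S_s^-+h')\le CR\quad\text{for all }h'\in\mathcal N_R\text{ with }S_s+h'\in(1+2\varepsilon)\Gamma. \tag{4.5}
$$
Let $G^+\ge1$ be the least integer such that (4.5) holds for all $R\ge G^+$. Then $\mathbb E(G^+)^4\le C$. Put $G_{J,s}=G^-+G^+$.

Given $h$ as in the statement, let $R=\max(G^+,\lceil\|h\|\rceil)$, and choose $h'\in\mathcal N_R$ with $h-h'\in\varepsilon D$. Then (4.5) applies to $h'$. It gives $y$ with $\|y\|_J\le CR$ and $S_s^-+S_t^++h+y_t\in(1+4\varepsilon)\Gamma$. Adding the minimizer from Step 1 proves (4.2). ∎

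For $z\in C([0,T];H)$, define the constrained paths and the test paths by
$$
\mathcal C(z)=\{w\in L^2(0,T;V):z_t+w_t\in\Gamma\text{ for a.e. }t\},\qquad\mathcal T(z)=\mathcal C(z)\cap\mathcal W .
$$
Call $\phi\in C([0,T];H)$ *negligible* if $\phi_0=0$ and, for every $\varepsilon>0$, there is $y\in\mathcal W$ with $y_0\in V$ and $\phi_t+y_t\in\varepsilon D$ for all $t$. Only $\phi=0$ is needed before Section 5.3.

**Theorem 4.2.** *There is an event $\Omega_0$ of probability one such that the following holds for $z=Z(\omega)+\phi$, whenever $\omega\in\Omega_0$ and $\phi$ is negligible.*

(i) *There are $y^0\in\mathcal W$ and $\theta\in(0,1)$ with $z_t+y^0_t\in\theta\Gamma$ for all $t$.*

(ii) *For every $w\in\mathcal C(z)$ and $x\in\Gamma_\sigma$, there are $u^n\in\mathcal T(z)$ with*
$$
u^n\to w\text{ in }L^2(0,T;V),\qquad z_0+u^n_0\to x\text{ in }H,\qquad\sup_{t\le T}\int_0^t\langle(u^n)',u^n-w\rangle\,ds\to0 .
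$$

*Proof.* Part (i) follows from Lemmas 2.5 and 3.3(ii) and from (2.2).

For (ii), a diagonal argument and the definition of $\Gamma_\sigma$ allow us to assume $a:=x-z_0\in V$. For $u\in\mathcal W$, set
$$
\Psi(u)=\tfrac12|u_0-a|^2+\sup_{t\le T}\int_0^t\langle u',u-w\rangle\,ds .
$$
Both terms are nonnegative. Moreover $\Psi$ is convex, because
$$
\tfrac12|u_0-a|^2+\int_0^t\langle u',u\rangle\,ds=\tfrac12|u_t|^2-\langle u_0,a\rangle+\tfrac12|a|^2 .
$$

*Step 1: reduction to $S$.* Fix a rational $\varepsilon>0$. By Lemma 3.3(i), there are $S=S^k$, with $k$ depending only on $\varepsilon$, and $y^1\in\mathcal W$ such that $y^1_0\in V$ and
$$
z_t-S_t+y^1_t\in\varepsilon D\qquad\text{for }t=0\text{ and for a.e. }t.
$$
Put $\bar w_s=w_s-y_s^1$ for $s>0$, and $\bar w_s=a-y_0^1$ for $s\le0$. With $s^+=\max(s,0)$, we have $S_{s^+}+\bar w_s\in(1+\varepsilon)\Gamma$ for a.e. $s\le T$.

Let $\tau=T/N\le\tau_0$. For $s\in[-\tau,T]$, put
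$$
i=\lfloor s^+/\tau\rfloor,\qquad J(s)=[i\tau,(i+2)\tau],\qquad G^\tau_s=G_{J(s),s^+}.
$$
By Fatou's lemma, $\int_{-\tau}^T(G_s^\tau)^4ds$ is a.s. bounded along a random sequence $\tau\to0$. All limits below are along this sequence. By Fubini's theorem, a.s. the conclusion of Lemma 4.1 holds on $J(s)$ at time $s^+$, for all these $\tau$ and a.e. $s$. These requirements define $\Omega_0$. They do not involve $w$, $x$ or $\phi$.

*Step 2: averaging.* Let $y^s\in\mathcal W(J(s))$ be the path of least norm satisfying the constraint in (4.2) with $h=\bar w_s$. It depends measurably on $s$, since for fixed $J$ the admissible pairs $(h,y)$ form a closed convex set. Put $\beta_s=\|y^s\|_{J(s)}+\|\bar w_s\|$. By (4.2),
$$
\sup_\tau\int_{-\tau}^T\beta_s^2\,ds<\infty,\qquad\delta_\tau^2:=\sup_{0\le t\le T}\int_{t-\tau}^t\beta_s^2\,ds\to0 .
$$
Define
$$
m_t=\frac1\tau\int_{t-\tau}^t\bar w_s\,ds,\qquad r_t=\frac1\tau\int_{t-\tau}^ty^s_t\,ds,\qquad u=y^1+m+r .
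$$
By convexity, $S+m+r\in(1+5\varepsilon)\Gamma$ a.e. Hence $z+u\in(1+6\varepsilon)\Gamma$. Also $m\to\bar w$ in $L^2(0,T;V)$.

We have
$$
r_t'=\frac{y_t^t-y_t^{t-\tau}}\tau+\frac1\tau\int_{t-\tau}^t(y^s)'_t\,ds .
$$
By (4.1), Jensen's inequality and Fubini's theorem, $\|r\|_{\mathcal W}^2\le C\int_{-\tau}^T\beta_s^2\,ds$, and
$$
\|r_t\|_*\le C\sqrt\tau\,\delta_\tau,\qquad|r_t|\le C\delta_\tau,\qquad\|m_t\|\le\delta_\tau/\sqrt\tau. \tag{4.6}
$$
Thus $r\rightharpoonup0$ in $\mathcal W$. Consequently $u\rightharpoonup w$ in $L^2(0,T;V)$, and $u_0=a+r_0\to a$ in $H$.

*Step 3: the energy.* Since $m_s'=(\bar w_s-\bar w_{s-\tau})/\tau$,
$$
\int_0^t\langle m',m-\bar w\rangle\,ds\le\tfrac12|m_t|^2-\tfrac12|m_0|^2-\frac1{2\tau}\int_0^t\big(|\bar w_s|^2-|\bar w_{s-\tau}|^2\big)\,ds .
$$
The right side equals $\frac12|m_t|^2-\frac1{2\tau}\int_{t-\tau}^t|\bar w_s|^2ds$, which is nonpositive. Therefore
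$$
\int_0^t\langle u',u-w\rangle\,ds\le\int_0^t\langle(y^1)',u-w\rangle\,ds-\int_0^t\langle r',\bar w\rangle\,ds+\Big[\langle m,r\rangle+\tfrac12|r|^2\Big]_0^t .
$$
The bracket is $O(\delta_\tau^2)$ by (4.6). The two integrals tend to zero by weak convergence, and uniformly in $t$ by equicontinuity. So $\Psi(u)\to0$.

Mazur's lemma and the convexity of $\Psi$ give $u^\varepsilon\in\mathcal W$ with
$$
z+u^\varepsilon\in(1+6\varepsilon)\Gamma,\qquad\Psi(u^\varepsilon)+\|u^\varepsilon-w\|_{L^2(0,T;V)}\le\varepsilon .
$$
Finally, choose $\chi\in(0,1)$ with $(1-\chi)(1+6\varepsilon)+\chi\theta=1$. Then $(1-\chi)u^\varepsilon+\chi y^0\in\mathcal T(z)$. As $\varepsilon\to0$ we have $\chi\to0$. So these test paths converge to $w$, and by convexity their values of $\Psi$ tend to zero. ∎

## 5. Stochastic reflection problem on a general convex set

### 5.1. Existence and uniqueness of solutions

Let $z=\sigma Z(\omega)$ and $v=X-z$. Then (1.1) reads $v'+Av+k=f$ with $k_t\in N_\Gamma(X_t)$. Pairing formally with $v-y$, for $y\in\mathcal T(z)$, leads to the weak formulation of [11, 7].

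**Definition 5.1.** Let $z\in C([0,T];H)$, $x\in H$ and $f\in L^2(0,T;V^*)$. A path $X=z+v$ is a *solution with input $z$* if $v\in\mathcal C(z)$ and
$$
\int_0^T\langle y'+Av-f,v-y\rangle\,dt\le\tfrac12|x-z_0-y_0|^2\qquad\text{for all }y\in\mathcal T(z). \tag{5.1}
$$

We refer to the condition $v\in L^2(0,T;V)$ as *finite energy*. Neither continuity nor adaptedness is required.

Let $\pi_\Gamma$ be the nearest point projection onto $\Gamma$ in $H$. For $\lambda>0$, the penalized equation
$$
(v^\lambda)'+Av^\lambda+k^\lambda=f,\qquad k^\lambda=\lambda^{-1}(I-\pi_\Gamma)(z+v^\lambda),\qquad v_0^\lambda=x-z_0
$$
has a Lipschitz nonlinearity, and so has a unique solution in $\mathcal W$. Write $X^\lambda=z+v^\lambda$.

**Theorem 5.2.** *Assume Hypotheses 2.1, 2.2 and 2.4.*

(1) *Let $0<\sigma<\sigma_c$. For almost every $\omega$, the following holds for all $x\in\Gamma_\sigma$ and all $f\in L^2(0,T;V^*)$.*

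* (i) *There is exactly one solution $X$ with input $\sigma Z(\omega)$. It is continuous in $H$, starts at $x$, and stays in $\Gamma_\sigma$.*
* (ii) *$X^\lambda-X\to0$ in $C([0,T];H)\cap L^2(0,T;V)$ as $\lambda\to0$.*
* (iii) *If $\tilde X$ is the solution with data $(\tilde x,\tilde f)$, then*
$$
|X_t-\tilde X_t|^2+\int_0^t\|X-\tilde X\|^2ds\le|x-\tilde x|^2+\int_0^t\|f-\tilde f\|_*^2\,ds. \tag{5.2}
$$

*For nonrandom $x$ and $f$, the process $X$ is adapted to the completed filtration of $(\Xi_t)_{t\ge0}$.*

(2) *If $\sigma>\sigma_c$, then almost surely there is no solution, for any $x$ and $f$.*

*Proof.* (1) Take $\omega\in\Omega_0$, and put $a=x-z_0$.

*Uniqueness.* Let $v$ and $\tilde v$ be two solutions. Apply Theorem 4.2(ii) to $w=\frac12(v+\tilde v)$, and add the two inequalities (5.1) with $y=u^n$. The terms containing $(u^n)'$ sum to $2\int_0^T\langle(u^n)',w-u^n\rangle\,dt$, whose lower limit is nonnegative. Letting $n\to\infty$ gives $\frac12\int_0^T\|v-\tilde v\|^2dt\le0$.

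*Existence.* For $y\in\mathcal T(z)$,
$$
\begin{aligned}
\tfrac12|v^\lambda_t-y_t|^2&+\int_0^t\|v^\lambda-y\|^2ds+\int_0^t\langle k^\lambda,v^\lambda-y\rangle\,ds\\
&=\tfrac12|a-y_0|^2+\int_0^t\langle y'+Ay-f,y-v^\lambda\rangle\,ds,
\end{aligned}\tag{5.3}
$$
and $\langle k^\lambda,v^\lambda-y\rangle\ge\lambda^{-1}\operatorname{dist}(X^\lambda,\Gamma)^2$. Taking $y=y^0$ shows that $v^\lambda$ is bounded in $L^2(0,T;V)$ and that $\int_0^T\operatorname{dist}(X^\lambda,\Gamma)^2dt\le C\lambda$. By weak lower semicontinuity, every weak limit point $v$ lies in $\mathcal C(z)$ and satisfies (5.1). By uniqueness, $v^\lambda\rightharpoonup v$.

*Strong convergence.* Apply Theorem 4.2(ii) to $w=v$, and take $y=u^n$ in (5.3). The right side converges uniformly in $t$ as $\lambda\to0$. Hence
$$
\begin{aligned}
\limsup_{\lambda\to0}\ \sup_{t\le T}&\Big(\tfrac12|v_t^\lambda-u_t^n|^2+\int_0^t\|v^\lambda-u^n\|^2ds\Big)\\
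&\le\tfrac12|a-u_0^n|^2+\sup_{t\le T}\int_0^t\langle(u^n)'+Au^n-f,u^n-v\rangle\,ds .
\end{aligned}
$$
This tends to zero as $n\to\infty$. So $v^\lambda$ is Cauchy in $C([0,T];H)\cap L^2(0,T;V)$. This proves (ii), the continuity of $X$, and $X_0=x$.

By stationarity and Fubini's theorem, we may assume that $\Gamma\cap(z_t+V)\subset\Gamma_\sigma$ for a.e. $t$. By continuity, $X_t\in\Gamma_\sigma$ for all $t$. Since $I-\pi_\Gamma$ is monotone, (5.2) holds for the penalized solutions, and it passes to the limit.

Finally, $X^\lambda_t$ is a measurable function of $(Z_s-e^{-sA}Z_0)_{0\le s\le t}$. This process solves the linear equation started at zero, so it is determined by $(\Xi_s)_{0\le s\le t}$. Thus $X^\lambda$ is adapted, and so is $X$.

(2) For each $t$, $\mathbb P(\sigma Z_t\in\Gamma+V)=0$. By Fubini's theorem, $\mathcal C(\sigma Z)$ is a.s. empty. ∎

### 5.2. Skorokhod representation

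**Theorem 5.3.** *Let $X$ be as in Theorem 5.2(1). There are a continuous nondecreasing function $L$ and a measurable $\mathbf n:[0,T]\to V^*$, with $\|\mathbf n\|_*=1$ $dL$-a.e., such that for $l\in D(A)$*
$$
\langle l,X_t-x\rangle=\sigma\langle l,\Xi_t\rangle+\int_0^t\big(\langle f_s,l\rangle-\langle Al,X_s\rangle\big)\,ds-\int_0^t\langle\mathbf n_s,l\rangle\,dL_s. \tag{5.4}
$$
*Moreover, $\int_0^T\langle\mathbf n_s,\varphi_s\rangle\,dL_s\le0$ for every $\varphi\in C_c^1((0,T);V)$ such that $X+\varphi$ stays in $\Gamma$.*

*Proof.* By Theorem 4.2(i) and Lemma 2.3(i), $z_t+y_t^0+r_0B_V\subset\Gamma$ for some $r_0>0$ and all $t$. Hence $\langle k^\lambda,v^\lambda-y^0\rangle\ge r_0\|k^\lambda\|_*$. By (5.3), $k^\lambda$ is bounded in $L^1(0,T;V^*)$. By Theorem 5.2,
$$
\int_0^tk^\lambda_s\,ds\to K_t:=a-v_t+\int_0^t(f-Av)\,ds
$$
uniformly in $V^*$. So $K$ is continuous and of bounded variation in $V^*$. Its polar decomposition $dK=\mathbf n\,dL$ gives (5.4).

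For the last assertion, apply Theorem 4.2(ii) to $w=v+\varphi$. We have
$$
\int_0^T\langle(u^n)',v-u^n\rangle\,dt=\int_0^T\langle(u^n)',w-u^n\rangle\,dt+\int_0^T\langle\varphi',u^n\rangle\,dt,
$$
and the lower limit of this expression is at least $\int_0^T\langle\varphi',v\rangle\,dt$. Thus (5.1) yields
$$
\int_0^T\big(\langle\varphi',v\rangle+\langle f-Av,\varphi\rangle\big)\,dt\le0 .
$$
The left side equals $\int_0^T\langle\mathbf n,\varphi\rangle\,dL$. ∎

**Remark 5.4.** Conversely, let a continuous $\Gamma$-valued path $X$ satisfy (5.4), with $\mathbf n_s\in N_\Gamma(X_s)\subset H$ and $\int_0^T|\mathbf n|\,dL<\infty$. Apply the chain rule to $|\Pi_n(v-y)|^2$ and let $n\to\infty$. This gives $v\in L^2(0,T;V)$ and (5.1). In particular, the solutions of [16, Definition 5.6] coincide with ours.

### 5.3. Nonlinear drift and multiplicative noise

Let $B:H\to V^*$ be Lipschitz. Let $\Sigma$ be a Lipschitz map from $H$ to the Hilbert–Schmidt operators on $H$. Let $W$ be a cylindrical Wiener process for a filtration $(\mathcal F_t)$ which satisfies the usual conditions and to which $\Xi$ is adapted. Consider
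$$
dX+\big(AX+B(X)+N_\Gamma(X)\big)\,dt\ni\sigma\,d\Xi+\Sigma(X)\,dW,\qquad X_0=x. \tag{5.5}
$$
A solution is a process satisfying Definition 5.1 a.s., with $f=-B(X)$ and input $\sigma Z+M^X$, where
$$
M_t^X=\int_0^te^{-(t-s)A}\Sigma(X_s)\,dW_s .
$$

**Theorem 5.5.** *Let $0<\sigma<\sigma_c$. For each $x\in\Gamma_\sigma$, (5.5) has a unique continuous adapted solution. If $\Sigma=0$, then, outside one null set, existence and uniqueness hold path by path for all $x\in\Gamma_\sigma$ and all $B$.*

*Proof.* If $\Sigma=0$, this follows from (5.2) by Picard iteration and Gronwall's lemma.

In general, let $X$ be continuous and adapted. We claim that $M^X$ is a.s. negligible. By Lemma 3.3(ii), applied to the set $D$, there is $c_1$ such that the stationary OU process with white noise can be moved into $c_1D$ by a correction. Given $\varepsilon>0$, put $\eta=\varepsilon/c_1$ and
$$
\tau_n=\inf\{t:\|(I-\Pi_n)\Sigma(X_t)\|_{HS}>\eta\},\qquad R_t=\eta^{-1}(I-\Pi_n)\Sigma(X_t)1_{\{t<\tau_n\}} .
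$$
The path $\Sigma(X)$ has compact range, so a.s. $\tau_n=\infty$ for large $n$.

On a product extension, let $W'$ be an independent two-sided cylindrical Wiener process. Define another one by $d\tilde W=dW'$ for $t<0$ and
$$
d\tilde W=R\,dW+(I-RR^*)^{1/2}dW'\qquad\text{for }t\ge0,
$$
with $R=0$ after time $T$. Its stationary OU process $\tilde Z$ has a correction $\tilde y$ with $\tilde Z+\tilde y\in c_1D$. Average over $W'$ and use the convexity of $D$. On $\{\tau_n=\infty\}$ we obtain
$$
(I-\Pi_n)M^X+\eta\,\mathbb E'\tilde y\in\varepsilon D .
$$
The remaining part $\Pi_nM^X$ is continuous in $V$, so it is within $\varepsilon D$ of a path in $C^1([0,T];V)$. This proves the claim.

The proofs of existence, uniqueness and convergence in Theorem 5.2 used only Theorem 4.2. So there is a unique solution $\Phi(X)$ with input $\sigma Z+M^X$ and force $-B(X)$. It is a uniform limit of adapted penalized solutions.

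Apply Itô's formula to the squared distance between two penalized solutions. Monotonicity, the Burkholder–Davis–Gundy inequality and Fatou's lemma give, for every stopping time $\vartheta\le T$,
$$
\mathbb E\sup_{s\le\vartheta}|\Phi(X)_s-\Phi(\tilde X)_s|^2\le C\,\mathbb E\int_0^\vartheta|X_s-\tilde X_s|^2ds .
$$
The same computation compares $\Phi(0)$ with the solution for $B=\Sigma=0$. The latter lies in $L^2(\Omega\times[0,T];H)$, by (5.3) and Lemma 3.3(ii). Hence the Picard iterates converge. Uniqueness follows by localization and Gronwall's lemma. ∎

## 6. Examples and the critical intensity

**Example 6.1 (noises).** Let $W^{\mathsf h}$ be a two-sided cylindrical fractional Brownian motion with Hurst index $\mathsf h\in(0,1)$, and let $\Sigma_0$ be any bounded operator. Set
$$
\Xi=A^{\mathsf h-1/2}\Sigma_0W^{\mathsf h},\qquad Z_t=\int_{-\infty}^te^{-(t-s)A}\,d\Xi_s .
$$
If $\Sigma_0=I$, scaling gives
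$$
\langle Z_t,e_j\rangle=\alpha_j^{-1/2}\zeta_j(\alpha_jt). \tag{6.1}
$$
Here the $\zeta_j$ are independent copies of a stationary fractional OU process, and $\mathbb E(\zeta_j(t)-\zeta_j(0))^2\sim|t|^{2\mathsf h}$ as $t\to0$. So Hypothesis 2.4 holds with $\kappa=\min(\mathsf h,\frac12)$.

A general $\Sigma_0$ multiplies the variance of each linear functional by at most $\|\Sigma_0\|^2$. It need not be injective or commute with $A$. For $\mathsf h\ge\frac12$, this class contains every bounded linear image of $W^{\mathsf h}$.

**Example 6.2 (sets).** (i) If $\Gamma$ has an interior point in $H$, then $\sigma_c=\infty$ and $\Gamma_\sigma=\Gamma$, because $V$ is dense. This includes the regular sets of [16], now with every initial point.

(ii) Let $A=-\frac12\,d^2/dr^2$ on $L^2(0,1)$ with Dirichlet conditions, and let $\Gamma=K_\alpha=\{x\ge-\alpha\}$ with $\alpha>0$. Again $\sigma_c=\infty$ and $\Gamma_\sigma=\Gamma$, because $Z_0\in C_0[0,1]$ a.s. and $V$ is dense in that space.

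(iii) Let $\Xi$ be a cylindrical Wiener process, and let $\Gamma=\{q\le1\}$, where
$$
q(x)^2=\sup_{n\ge0}\ 2^{-n}\sum_{2^n\le j<2^{n+1}}2\alpha_j\langle x,e_j\rangle^2 .
$$
For the operator in (ii), this is a ball of the Besov space $B^{1/2}_{2,\infty}$ defined by the sine basis. The law of large numbers gives $\sigma_c=1$, and $\Gamma_\sigma=\Gamma$ for $\sigma<1$. It also gives $q(Z_t-Z_s)\ge\sqrt2$ a.s. for $t\ne s$. Thus $Z$ is not continuous in any Banach space in which $\Gamma$ has an interior point.

Finally, we show that positive measure alone does not ensure existence. If $\Gamma+l\subset\Gamma$, then $\langle k,l\rangle\le0$ for every normal vector $k$ of $\Gamma$. So classical solutions, and uniform limits of penalized solutions, have the monotonicity property in the next statement.

**Theorem 6.3.** *Let $\mathsf h<\frac12$. Let $Z$ be as in (6.1), normalized so that the $\zeta_j$ have variance one. There is a closed convex set $\Gamma$ with $\mathbb P(Z_0\in\Gamma)>0$ such that, almost surely, no $X\in C([0,T];\Gamma)$ has the following property: with*
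$$
K_t=X_0-X_t-\int_0^tAX_s\,ds+\Xi_t,
$$
*the function $\langle K_t,l\rangle$ is nonincreasing whenever $l\in D(A)$ and $\Gamma+l\subset\Gamma$.*

*Proof.* Let $\bar\Phi$ be the standard Gaussian tail. For $j\ge3$, define $a_j>0$ by
$$
\bar\Phi(a_j)=j^{-1}(\log j)^{-1/(2\mathsf h)} .
$$
Then $a_j^2\sim2\log j$ and $\sum_j\bar\Phi(a_j)<\infty$. Writing $x^j=\langle x,e_j\rangle$, set
$$
\Gamma=\{x\in H:\ \sqrt{\alpha_j}\,x^j\le a_j+x^1/a_j\text{ for all }j\ge3\}.
$$
We have $\mathbb P(Z_0\in\Gamma)\ge\frac12\prod_j(1-\bar\Phi(a_j))>0$.

For an integer $M\ge1$, let $\nu_j$ count the intervals $[i,i+1]\subset[\alpha_jT/2,\alpha_jT]$, $i\in\mathbb N$, on which $\max\zeta_j>a_j+(M+2)/a_j$.

We use Pickands' theorem [14]. If a continuous centered stationary Gaussian process $\zeta$ has covariance $1-c|t|^{2\mathsf h}+o(|t|^{2\mathsf h})$, smaller than $1$ for $t\ne0$, then $\mathbb P(\max_{[0,1]}\zeta>u)\sim c'u^{1/\mathsf h}\bar\Phi(u)$ as $u\to\infty$. For large $j$ this gives
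$$
\mathbb E\frac{\nu_j}{a_j^2\alpha_j}\ge c_M\,a_j^{1/\mathsf h-2}\,\bar\Phi(a_j)\ge\frac{c_M'}{j\log j}.
$$
These variables are independent, nonnegative and uniformly bounded. Hence, almost surely, for every $M$,
$$
\sum_j\frac{\nu_j}{a_j^2\alpha_j}=\infty. \tag{6.2}
$$

Suppose $X$ has the stated property, and choose $M\ge\sup_t|X^1_t|$. Taking $l=-e_j$ shows that $K^j$ is nondecreasing for $j\ge3$. Taking $l=e_1+\sum_{j=3}^ne_j/(a_j\sqrt{\alpha_j})$ and letting $n\to\infty$ shows that
$$
\sum_{j\ge3}\frac{K_T^j}{a_j\sqrt{\alpha_j}}\le-K_T^1<\infty. \tag{6.3}
$$
For $t\ge0$, let $R_j(t)=\sqrt{\alpha_j}\int_0^{t\wedge T}e^{-\alpha_j(t-s)}dK_s^j$. For $t\le T$,
$$
\sqrt{\alpha_j}\,X_t^j=\zeta_j(\alpha_jt)+\sqrt{\alpha_j}\,e^{-\alpha_jt}(X_0^j-Z_0^j)-R_j(t).
$$
Hypothesis 2.1 implies $\alpha_j\ge cj$. So the middle term has modulus at most $1/a_j$ for $t\ge T/2$ and large $j$. The constraint then gives
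$$
R_j(t)\ge\zeta_j(\alpha_jt)-a_j-(M+1)/a_j,\qquad T/2\le t\le T .
$$
The function $e^{\alpha_jt}R_j(t)$ is nondecreasing. Hence each interval $[i,i+1]$ counted by $\nu_j$ forces $R_j\ge e^{-2}/a_j$ on $[(i+1)/\alpha_j,(i+2)/\alpha_j]$. Thus, for large $j$,
$$
\frac{K_T^j}{\sqrt{\alpha_j}}=\int_0^\infty R_j(t)\,dt\ge\frac{e^{-2}\nu_j}{a_j\alpha_j}.
$$
Together with (6.3), this contradicts (6.2). ∎

**Remark 6.4.** This set satisfies Hypothesis 2.2 and has $\sigma_c\ge1$. Theorem 5.2 then forces $\sigma_c=1$. So the strict inequality $\sigma<\sigma_c$ in that theorem cannot be relaxed in general.

## References

[1] Ambrosio, L., Savaré, G. and Zambotti, L. (2009). Existence and stability for Fokker–Planck equations with log-concave reference measure. *Probab. Theory Related Fields* **145** 517–564.

[2] Barbu, V., Da Prato, G. and Tubaro, L. (2009). Kolmogorov equation associated to the stochastic reflection problem on a smooth convex set of a Hilbert space. *Ann. Probab.* **37** 1427–1458.

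[3] Barbu, V., Da Prato, G. and Tubaro, L. (2012). The stochastic reflection problem in Hilbert spaces. *Comm. Partial Differential Equations* **37** 352–367.

[4] Barbu, V. and Răşcanu, A. (1997). Parabolic variational inequalities with singular inputs. *Differential Integral Equations* **10** 67–83.

[5] Bogachev, V. I. (1998). *Gaussian Measures.* Amer. Math. Soc., Providence, RI.

[6] Bogachev, V. I., Kolesnikov, A. V. and Medvedev, K. V. (2005). Triangular transformations of measures. *Sb. Math.* **196** 309–335.

[7] Brezis, H. (1972). Problèmes unilatéraux. *J. Math. Pures Appl.* **51** 1–168.

[8] Brzeźniak, Z. and Zhang, T. (2023). Reflection of stochastic evolution equations in infinite dimensional domains. arXiv:2309.01251.

[9] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

[10] Li, Q., Li, Y. and Zhang, T. (2026). Reflected stochastic partial differential equations with fully local monotone coefficients in infinite dimensional domains. arXiv:2603.04104.

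[11] Lions, J.-L. and Stampacchia, G. (1967). Variational inequalities. *Comm. Pure Appl. Math.* **20** 493–519.

[12] Mignot, F. and Puel, J.-P. (1977). Inéquations d'évolution paraboliques avec convexes dépendant du temps. Applications aux inéquations quasi-variationnelles d'évolution. *Arch. Ration. Mech. Anal.* **64** 59–91.

[13] Nualart, D. and Pardoux, É. (1992). White noise driven quasilinear SPDEs with reflection. *Probab. Theory Related Fields* **93** 77–89.

[14] Pickands, J., III (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145** 51–73.

[15] Răşcanu, A. (1996). Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators. *Panamer. Math. J.* **6**(3) 83–119.

[16] Röckner, M., Zhu, R.-C. and Zhu, X.-C. (2012). The stochastic reflection problem on an infinite dimensional convex set and BV functions in a Gelfand triple. *Ann. Probab.* **40** 1759–1794.

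[17] Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* **6** 587–600.

[18] Zambotti, L. (2002). Integration by parts formulae on convex sets of paths and applications to SPDEs with reflection. *Probab. Theory Related Fields* **123** 579–600.
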